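\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{example}[theorem]{Example}
 \newtheorem{remark}[theorem]{Remark}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\I}{\mathrm{Im}\,}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\large On Quasi-Infinitely Divisible Factors and Linnik's Problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
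\end{center}

\vspace{5mm}
Linnik's problem asks for the class $I_0$ of distributions on $\bR$ all of whose factors are infinitely divisible. Linnik showed that, in the presence of a Gaussian component, the jumps of such a distribution form divisibility chains. We prove that no Gaussian component is needed. Any symmetric infinitely divisible component with a bounded density will do, and on a half-line an integrable characteristic function is enough. Within these classes we determine $I_0$ by an explicit condition on the L\'evy measure, whenever one tail is at most stretched exponential (the other being arbitrary) or the distribution is symmetric. The condition fails exactly when some factor is quasi-infinitely divisible without being infinitely divisible. The tail assumption is optimal: under weaker ones, membership in $I_0$ depends on Diophantine properties of the ratio of a negative and a positive jump. We also construct $\mu\in I_0$ with $\mu\ast\mu\notin I_0$.

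\section{Introduction}
A distribution $\mu_1$ is a \emph{factor} of $\mu$ if $\mu=\mu_1\ast\mu_2$ for some distribution $\mu_2$. An infinitely divisible distribution $\mu$, with characteristic function
\begin{align}\label{lk}
\hat\mu(t)=\exp\left(-\frac12at^2+i\gamma t+\int_\bR\left(e^{itx}-1-itx\one_{[-1,1]}(x)\right)\nu(dx)\right),
\end{align}
may have factors that are not infinitely divisible. Such factors are usually found by allowing a signed $\nu$ in \eqref{lk}, which leads to the quasi-infinitely divisible distributions. Large classes of these were identified by Lindner, Pan and Sato \cite{LPS} and by Berger \cite{Berger}, and later in \cite{BK,BL,Khartov}. Both \cite{LPS} and \cite{Berger} apply their criteria to show that the factors of certain distributions are quasi-infinitely divisible. Here we turn to the question from which the subject arose: when are all factors of $\mu$ infinitely divisible?

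The class of these $\mu$ is denoted by $I_0$. By a theorem of Khintchine it consists of the distributions without indecomposable factors. It contains the normal distributions (Cram\'er) and the Poisson distributions (Raikov). Linnik \cite{Linnik} proved that every $\mu\in I_0$ with $a>0$ lies in the class $\fL$, for which any two jump sizes of the same sign have an integer ratio. Conversely, $\mu\in\fL$ belongs to $I_0$ if $\nu(\{|x|>y\})=O(e^{-Ky^2})$ for some $K>0$, by work of Linnik and Ostrovskii \cite{LO}. Chistyakov \cite{Ch87} extended this to all $\mu\in\fL$ with entire characteristic function. For heavier tails both outcomes occur, see Gol'dberg and Ostrovskii \cite{GO} and Chistyakov \cite{Ch71}. When $a=0$, membership in $\fL$ is not necessary, and $I_0$ is even dense among the infinitely divisible distributions \cite{Os70}. Criteria are then known for special spectra, for instance in Fryntov \cite{Fryntov}. We refer to \cite{Cuppens,LO,Os87} for surveys.

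Our first result is that Linnik's necessary condition is a consequence of smoothness. It holds whenever $\mu$ has a symmetric infinitely divisible component with a bounded density, and whenever $\mu$ lives on a half-line and $\hat\mu$ is integrable. Our second result determines $I_0$ within these classes, if one tail of $\nu$ is at most stretched exponential or if $\mu$ is symmetric. Then $\mu\in I_0$ if and only if $\mu\in\fL$ and
\begin{align*}
\liminf_{x\to\infty}\frac1x\int_{(1,x)}e^{ry}\,\nu(dy)=\liminf_{x\to\infty}\frac1x\int_{(-x,-1)}e^{r|y|}\,\nu(dy)=0\quad\text{for all }r>0.
\end{align*}
In particular this settles, without any moment assumption, the case of a Gaussian component with one-sided jumps, and that of distributions on a half-line with integrable characteristic function.

The third result shows that this is where such criteria end. For every bound on the tails that is weaker than stretched exponential, we construct a family $(\mu_\theta)_{\theta>0}$ in $\fL$ with $a=1$ that obeys the bound. Its members differ only in that the negative jumps are multiplied by $\theta$. We show that $\mu_\theta\in I_0$ for all rational $\theta$ and for a dense $G_\delta$-set of $\theta$, whereas $\mu_\theta\notin I_0$ for Lebesgue almost all $\theta$. We do not obtain a criterion for non-symmetric distributions with two such heavy tails. Finally, we exhibit a L\'evy process that lies in $I_0$ for small times and leaves it for large times.

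The closest earlier work is the series of papers beginning with \cite{Ch87}. We have not been able to consult its full text, and we claim no priority for the subcase in which $a>0$ and $\hat\mu$ is analytic near the origin. Several of our tools are classical. The saddle point construction of factors with a signed L\'evy measure goes back to L\'evy and Linnik. Taking differences along the periods of the jumps is the method of Linnik and Ostrovskii. Theorem \ref{geo} extends the phenomenon found in \cite{GO}, and the iteration in Lemma \ref{growth} is modelled on proofs of the Levinson--Sj\"oberg theorem, cf.\ \cite{Domar}.

Section 2 contains the definitions. Quasi-infinitely divisible factors are constructed in Section 3. In Section 4 we show that these are the only obstructions and state the characterisation of $I_0$ (Theorem \ref{main}). The two counterexamples are given in Section 5.

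\section{Notation and Preliminaries}
We write $(a,\gamma,\nu)$ for the characteristic triplet in \eqref{lk}. A distribution is \emph{quasi-infinitely divisible} if it satisfies \eqref{lk} with $\nu$ a difference of two L\'evy measures. The triplet is then still unique \cite[Exercise 12.2]{Sato}, so that the distribution is not infinitely divisible if $\nu$ has a non-zero negative part. The total variation norm is $\|\cdot\|$, and $C,c$ denote positive constants that may change from line to line. For $h\neq0$, $\lambda>0$ and $0<q<1$ let
\begin{align*}
\Pi(\lambda,h)=e^{-\lambda}\sum_{n\ge0}\frac{\lambda^n}{n!}\delta_{nh},\qquad \Gamma(q,h)=(1-q)\sum_{n\ge0}q^n\delta_{nh}.
\end{align*}
A factor of the form $\Gamma(q,h)$ is called a \emph{geometric factor}.

\begin{definition}
A \emph{chain} is a sequence $(c_m)_{m\in\bZ}$ of positive numbers with $c_{m+1}/c_m\in\{2,3,\dotsc\}$. An infinitely divisible $\mu$ belongs to \emph{Linnik's class} $\fL$ if there are chains $(c_m)$ and $(c'_m)$ such that $\nu$ is concentrated on $\{c_m:m\in\bZ\}\cup\{-c_m':m\in\bZ\}$. Equivalently, $b'/b\in\bN$ for all $b,b'\in\supp\nu$ of the same sign with $0<|b|<|b'|$.
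\end{definition}

\begin{definition}
For an infinitely divisible $\mu$ put
\begin{align*}
\Lambda^+(r,x)=\int_{(1,x)}e^{ry}\,\nu(dy),\qquad\Lambda^-(r,x)=\int_{(-x,-1)}e^{r|y|}\,\nu(dy).
\end{align*}
We consider the following conditions.
\begin{itemize}
\item[(S)] $\mu$ is the convolution of two infinitely divisible distributions, one of which is symmetric and has a bounded density.
\item[(T)] For some $\beta\in(0,1]$, the function $\exp(|y|^\beta)$ is $\nu$-integrable over $(1,\infty)$ or over $(-\infty,-1)$.
\item[(G)] $\liminf_{x\to\infty}\Lambda^\pm(r,x)/x=0$ for all $r>0$ and both signs.
\item[(P)] $\liminf_{A\to\infty}A^{-1}\int_{\{|y|>1\}\setminus A\bZ}e^{r|y|}\,\nu(dy)=0$ for all $r>0$.
\end{itemize}
\end{definition}

Condition (S) holds if $a>0$. A symmetric infinitely divisible distribution has a positive characteristic function, so it has a bounded density if and only if this function is integrable. For symmetric $\mu\in\fL$, condition (G) implies (P), as is seen by taking $A=c_m$.

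We use two facts from \cite{Sato}. The support of $\mu$ is bounded from below if and only if $a=0$, $\nu((-\infty,0))=0$ and $\int_0^1x\,\nu(dx)<\infty$ (Theorem 24.7). A stretched exponential moment of $\nu$ on one side, as in (T), implies the same moment of $\mu$ (Theorem 25.3 and Proposition 25.4). We also need the Paley--Wiener--Schwartz theorem for a half-line.

\begin{theorem}[{\cite[Theorem IX.16]{RS}}]\label{pw}
Let $h$ be holomorphic in $\{\Real z>0\}$ with $|h(z)|\le C(1+|z|)^N(1+1/\Real z)e^{b\,\Real z}$. Then $h(z)=\langle\tau,e^{zx}\rangle$ for a tempered distribution $\tau$ supported in $(-\infty,b]$, and $h(r+i\,\cdot)\to\hat\tau$ in $\mathcal S'(\bR)$ as $r\downarrow0$.
\end{theorem}

\section{Some quasi-infinitely divisible factors}
\subsection{Distributions outside Linnik's class}
For $a>0$ the following theorem is Linnik's. The same construction covers all cases, so we include that one.

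\begin{theorem}\label{nec}
Let $\mu$ be infinitely divisible. Assume that $\mu$ satisfies {\rm(S)}, or that $\mu$ is concentrated on a half-line and $\hat\mu$ is integrable. If $\mu\notin\fL$, then $\mu$ has a quasi-infinitely divisible factor that is not infinitely divisible.
\end{theorem}
\begin{proof}
{\it a) The candidate.} After a reflection there are $0<b<b'$ in $\supp\nu$ with $b'/b\notin\bN$. With $k=\lfloor b'/b\rfloor$ we have $0<b'-kb<b$. Choose $\delta>0$ and disjoint compact intervals $I,I'\subset(0,\infty)$, containing $b$ and $b'$ in their interiors, such that
\begin{align*}
2\delta\le y'-ky\le\min I-\delta\qquad(y\in I,\ y'\in I').
\end{align*}
Let $\varrho=\nu|_{I\cup I'}$, and let $\eta$ be the image of $\nu|_I\otimes\nu|_{I'}$ under $(y,y')\mapsto y'-ky$. We define $\nu_0\le\nu$ in three cases.
\begin{enumerate}
\item If $a>0$, then $\nu_0=0$.
\item If $a=0$ and (S) holds, then $\nu_0$ is the restriction to $[-\delta,\delta]$ of the L\'evy measure of the symmetric component.
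\item Otherwise $\supp\mu$ is bounded from below, and $\nu_0=\nu|_{(0,\delta]}$.
\end{enumerate}
In each case $f(t)=\exp(-at^2/2-\int(1-\cos tx)\nu_0(dx))$ is integrable. Hence $\nu_0$ is infinite in cases (2) and (3). For $\varepsilon\in[0,1]$ and $z\in\bC$ put
\begin{align*}
K(z)=\frac{az^2}2+\int(e^{zx}-1-zx)\,\nu_0(dx)+\int(e^{zx}-1)\,(\varrho-\varepsilon\eta)(dx).
\end{align*}
Then $e^{K(it)}$ is the Fourier transform of a signed measure of total mass one. This measure has all exponential moments and a continuous density $p_\varepsilon$.

It suffices to show that $p_\varepsilon\ge0$ for some $\varepsilon>0$. Indeed, $p_\varepsilon$ is then the density of a quasi-infinitely divisible distribution whose quasi-L\'evy measure has negative part $\varepsilon\eta\ne0$. It is a factor of $\mu$ because $\nu_0+\varrho-\varepsilon\eta\le\nu$.

For real $r$ let $\Phi_r(t)=\exp(K(r+it)-K(r)-itK'(r))$. If $\Phi_r$ is integrable, then Fourier inversion for $e^{rx}p_\varepsilon(x)$ gives
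\begin{align}\label{saddle}
p_\varepsilon(K'(r))=\frac{e^{K(r)-rK'(r)}}{2\pi}\int_\bR\Phi_r(t)\,dt.
\end{align}
In {\it b)} and {\it c)} we show that the integral is positive for large $r$, and in cases (1) and (2) also for large $-r$. All estimates are uniform in $\varepsilon\in[0,1]$.

{\it b) Estimates for $\Phi_r$.} Let $A_r(t)$ and $B_r(t)$ be the integrals of $e^{rx}(1-\cos tx)$ with respect to $\varrho$ and $\eta$, and let $E_r(t)=\int(e^{rx}-1)(1-\cos tx)\nu_0(dx)$. Then
\begin{align*}
|\Phi_r|=f\exp(-E_r-A_r+\varepsilon B_r).
\end{align*}
Since $1-\cos t(y'-ky)\le2(1-\cos ty')+2k^2(1-\cos ty)$, we have
\begin{align}\label{BA}
B_r\le Ce^{-r\delta}A_r\quad(r\ge0),\qquad B_r\le C\quad(r\le0).
\end{align}
Hence $|\Phi_r|\le Cfe^{-G_r}$ for large $|r|$, where $G_r=E_r+A_r/2$.

In case (2) we may replace $e^{rx}-1$ by $\cosh rx-1$ in $E_r$. So for the values of $r$ under consideration, $G_r(t)=\int(1-\cos tx)\,m_r(dx)$ with a positive measure $m_r$ on $[-1/t_0,1/t_0]$, where $t_0=1/\max I'$.

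In case (1) with $r\to-\infty$, the function $\Phi_r(t)$ tends to $e^{-at^2/2}$ and is dominated by $Cf$, so $\int\Phi_r>0$ eventually. In all other situations $\sigma^2:=K''(r)\to\infty$, and eventually
\begin{align*}
|K'''(r+it)|\le C\sigma^2,\qquad\int x^2\,m_r(dx)\ge\sigma^2/3.
\end{align*}
Therefore $\Phi_r(s/\sigma)\to e^{-s^2/2}$, and $G_r(t)\ge c\sigma^2t^2$ for $|t|\le2t_0$.

Let $J_j=[(2j-1)t_0,(2j+1)t_0]$ for $j\in\bZ$. Dominated convergence gives, for every continuous $\chi$,
\begin{align}\label{centre}
\sigma\int_{J_0}\chi(t)\Phi_r(t)\,dt\to\sqrt{2\pi}\,\chi(0).
\end{align}
If $t_*$ minimises $G_r$ on $J_j$, then $G_r(t-t_*)\le2G_r(t)+2G_r(t_*)\le4G_r(t)$ for $t\in J_j$. Hence
\begin{align}\label{modes}
\int_{J_j}e^{-G_r(t)/2}\,dt\le C/\sigma\qquad\text{uniformly in }j.
\end{align}
Finally, $(\log f)''$ is bounded, so $f(t)\le C(f(t+u)+f(t-u))$ for $|u|\le1$. Integrating over $u$ shows that
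\begin{align}\label{sumf}
\sum_j\max_{J_j}f<\infty.
\end{align}

{\it c) Positivity of the integral.} In cases (2) and (3), $\nu_0$ charges $(0,u)$ for every $u>0$. For $j\neq0$ we can therefore find an interval $[u,u']\subset(0,\infty)$ of positive $\nu_0$-measure with $u'|t|\le\pi$ on $J_j$. It follows that $\min_{J_j}G_r\ge c_j(\cosh ru-1)\to\infty$. By \eqref{modes}, \eqref{sumf} and dominated convergence, $\sigma\int_{\bR\setminus J_0}|\Phi_r|\to0$. With \eqref{centre} we obtain $\int\Phi_r>0$ eventually.

In case (1) with $r\to\infty$ put $\Psi_r=\Phi_re^{-2\varepsilon B_r}$. Then $\Psi_r(t)=e^{-at^2/2}\,\bE e^{itZ}$, where $Z$ is a centred compound Poisson variable. Its L\'evy measure is the sum of $e^{rx}\varrho$ and the reflection of $\varepsilon e^{rx}\eta$. By \eqref{BA},
\begin{align*}
|\Phi_r-\Psi_r|\le2B_r|\Phi_r|\le Ce^{-r\delta}fe^{-G_r/2},
\end{align*}
so that $\sigma\int|\Phi_r-\Psi_r|\to0$ by \eqref{modes} and \eqref{sumf}.

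Let $n_a$ be the density of $N(0,a)$ and $\vartheta(x)=c(\ell^2-x^2)x^{-4}\sin^4(t_0x/4)$. For large $\ell$ and then small $c$ we have $\vartheta\le n_a$ and $\hat\vartheta(0)>0$. Moreover $\supp\hat\vartheta\subset J_0$. Hence
\begin{align*}
\sigma\int_\bR\Psi_r=2\pi\sigma\,\bE n_a(Z)\ge2\pi\sigma\,\bE\vartheta(Z)=\sigma\int_{J_0}\hat\vartheta(t)e^{at^2/2}\Psi_r(t)\,dt.
\end{align*}
The right-hand side tends to $\sqrt{2\pi}\,\hat\vartheta(0)>0$ by \eqref{centre}. So again $\int\Phi_r>0$ eventually.

{\it d) Conclusion.} We have $K'(r)\to\infty$ as $r\to\infty$, and in cases (1) and (2) also $K'(r)\to-\infty$ as $r\to-\infty$. By \eqref{saddle} there is an $X$, independent of $\varepsilon$, such that $p_\varepsilon>0$ on $[X,\infty)$, and in cases (1) and (2) also on $(-\infty,-X]$. Moreover $p_\varepsilon\to p_0$ uniformly as $\varepsilon\to0$.

If $p_0(x)=0$, then $p_0(x-y)=0$ for every $y>0$ in $\supp(\nu_0+\varrho)$. To see this, write $p_0=q\ast\Pi$, where $\Pi$ is compound Poisson with L\'evy measure $(\nu_0+\varrho)|_{(y/2,\infty)}$ and $q$ is a continuous probability density. Then $q$ vanishes on $x-\supp\Pi$, and $y+\supp\Pi\subset\supp\Pi$.

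In cases (1) and (2), a zero $x$ of $p_0$ would thus produce the zeros $x-nb\to-\infty$, which is impossible. So $p_0>0$ everywhere, and $p_\varepsilon>0$ for small $\varepsilon$.

In case (3) let $x_0$ be the left endpoint of $\supp p_0$. As $y$ can be taken arbitrarily small, a zero $x$ forces $p_0=0$ on $(-\infty,x]$. So $p_0>0$ on $(x_0,\infty)$. On $(-\infty,x_0+2\delta]$ we have $p_\varepsilon=e^{\varepsilon\|\eta\|}p_0\ge0$, and on $[x_0+2\delta,X]$ we use the uniform convergence. Thus $p_\varepsilon\ge0$ for small $\varepsilon$.
\end{proof}

\subsection{Geometric factors}
The distribution $\Gamma(q,h)$ is the convolution of $\Gamma(q^2,2h)$ and $(\delta_0+q\delta_h)/(1+q)$. The latter is quasi-infinitely divisible by Cuppens' theorem \cite[Theorem 4.3.7]{Cuppens}, and it is not infinitely divisible. So a geometric factor excludes membership in $I_0$.

\begin{definition}
For a distribution $\mu$ and $h\in\bR$, the \emph{cost} of the step $h$ is
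\begin{align*}
\kappa_\mu(h)=\inf\{s\ge0:\mu\ge e^{-s}\delta_h\ast\mu\}\in[0,\infty].
\end{align*}
\end{definition}

A finite infimum is attained, and it is positive for $h\neq0$. The cost is subadditive in $h$, does not increase when $\mu$ is convolved with another distribution, and is lower semicontinuous under weak convergence. The inverse of $\Gamma(q,h)$ is $(\delta_0-q\delta_h)/(1-q)$. Hence $\Gamma(q,h)$ is a factor of $\mu$ if and only if $\kappa_\mu(h)\le\log(1/q)$.

\begin{lemma}\label{cost}
Let $\mu$ be a distribution and $h\ne0$.\\
{\it a)} For $n\in\bN$ and $\lambda>0$,
\begin{align*}
\kappa_{\mu\ast\Pi(\lambda,h)}(h)\le\max\{\kappa_\mu(nh)/n,\ \log(n/\lambda)\}+\log8.
\end{align*}
{\it b)} Let $\mu$ have the factor $N(0,a)$ with $a>0$, and let $p$ be its density. Then $\sgn(h)\,p'/p\ge-\kappa_\mu(h)/|h|-|h|/(2a)$. Conversely, if $\sgn(h)\,p'/p\ge-s$ with $s\ge0$, then $\kappa_\mu(h)\le s|h|$.
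\end{lemma}
\begin{proof}
{\it a)} Suppose that the maximum is finite and call it $\log(1/w)$. Then $w<1$, and $\Gamma(w^n,nh)$ is a factor of $\mu$. So we may assume that $\mu=\Gamma(w^n,nh)$. Put $M=\lambda/w\ge n$ and $\pi_i=M^i/i!$. The mass of $\mu\ast\Pi(\lambda,h)$ at $jh$ is proportional to $w^jS_j$, where
\begin{align*}
S_j=\sum_{0\le i\le j,\ i\equiv j\ (\mathrm{mod}\ n)}\pi_i.
\end{align*}
For $i\ge3M$ we have $\pi_i\le\pi_{i-n}/2$, so the terms with $i<3M$ make up at least half of $S_j$. For these terms $\pi_{i+1}\ge\pi_i/4$. Hence $S_{j+1}\ge S_j/8$, which is the claim.

{\it b)} Let $h>0$. The function $\log p(x)+x^2/(2a)$ is convex, so
\begin{align*}
-\kappa_\mu(h)\le\int_{x-h}^x(\log p)'(y)\,dy\le h(\log p)'(x)+h^2/(2a).
\end{align*}
The converse follows by integration, and the case $h<0$ by reflection.
\end{proof}

\begin{theorem}\label{geo}
If $\mu\in\fL$ does not satisfy {\rm(G)}, then $\mu$ has a geometric factor.
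\end{theorem}
\begin{proof}
After reflecting and increasing $r$, we may assume that $\Lambda^+(r,x)\ge x$ for all $x\ge x_0>1$. The atoms $y>1$ of $\nu$ are unbounded and satisfy $\sum e^{-y}<1$ and $\sum1/y\le2$. So for each $x\ge x_0$ there is an atom $y\in(1,x)$ with $\nu(\{y\})e^{(r+1)y}\ge x$.

Starting from any atom $h_0\ge x_0$, we obtain atoms $h_0>h_1>\dots>h_J>1$ with $h_J<x_0$ and $\nu(\{h_j\})e^{(r+1)h_j}\ge h_{j-1}$. Let
\begin{align*}
\xi_0=\Gamma(e^{-(r+1)h_0},h_0),\qquad\xi_j=\xi_{j-1}\ast\Pi(\nu(\{h_j\}),h_j).
\end{align*}
Lemma \ref{cost} {\it a)} with $n=h_{j-1}/h_j$ gives
\begin{align*}
\frac{\kappa_{\xi_j}(h_j)}{h_j}\le\max\left\{\frac{\kappa_{\xi_{j-1}}(h_{j-1})}{h_{j-1}},\ r+1\right\}+\frac{\log8}{h_j}.
\end{align*}
As $\xi_J$ is a factor of $\mu\ast\xi_0$, we get $\kappa_{\mu\ast\xi_0}(h_J)\le(r+6)x_0$. There are only finitely many atoms in $(1,x_0)$, so we can let $h_0\to\infty$ along a sequence for which $h_J=h$ is fixed. Then $\xi_0\to\delta_0$ weakly, and $\kappa_\mu(h)<\infty$.
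\end{proof}

\section{Distributions with only infinitely divisible factors}
\subsection{A sufficient condition}
The classical proofs of membership in $I_0$ use the Laplace transforms of the factors, which need not exist here. We replace them by the transforms of an approximate factorisation. Let $D_R=\{z\in\bC:0\le\Real z\le R,\ |\I z|\le R\}$.

\begin{lemma}\label{approx}
Let $\mu=\mu_1\ast\mu_2\in\fL$ satisfy {\rm(G)} and {\rm(T)}, or satisfy {\rm(P)}. Let $R\in\bN$. Then there are finite measures $\mu_1',\mu_2'$ with supports bounded from above and $\|\mu_j'-\mu_j\|\le1/R$, and an infinitely divisible $\mu'$ with triplet $(a,\gamma,\nu')$, $\nu'\le\nu$, such that $F_j(z)=\int e^{zx}\mu_j'(dx)$ and $F(z)=\int e^{zx}\mu'(dx)$ exist on $D_R$ and
\begin{align*}
|F_1(z)F_2(z)/F(z)-1|\le1/(2R)\qquad(z\in D_R).
\end{align*}
\end{lemma}
\begin{proof}
Constants may depend on $R$, but not on the large parameter $A$. Put $L=A^{\beta/2}$, where $\beta$ is taken from (T), or $\beta=1$ under (P). By H\"older's inequality, for Borel sets $B\subset\{|y|>1\}$,
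\begin{align*}
\int_Be^{20R|y|}\,\nu(dy)\le C\left(\int_Be^{40R|y|/\beta}\,\nu(dy)\right)^{\beta/2}.
\end{align*}
Under (G) and (T) there are therefore arbitrarily large $A$ with $\Lambda^+(20R,A)\le L$. We may increase $A$ to the next point of the chain $(c_m)$, and we put $\nu'=\nu|_{(-\infty,A)}$. Under (P) we put $\nu'=\nu|_{\bR\setminus A\bZ}$, and there are arbitrarily large $A$ with $\int_{|y|>1}e^{20R|y|}\nu'(dy)\le L$. From now on $A$ runs through these values.

In both cases $\mu=\mu'\ast\Pi$ with a compound Poisson distribution $\Pi$ on $A\bZ$. By \eqref{lk},
\begin{align*}
\log F(20R)\le C+L,\qquad\log|F(z)|\ge-C-L\quad(z\in D_R).
\end{align*}
With $e_L=e^{-9RL}$, Markov's inequality gives
\begin{align}\label{tail}
\mu'((L/2,\infty))\le Ce_L,\qquad\int_{(2L,\infty)}e^{Rx}\,\mu'(dx)\le Ce_L.
\end{align}
We claim that there are measures $\mu_j'$ on $(-\infty,L]$ with
\begin{align}\label{claim}
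\|\mu_1'\ast\mu_2'-\mu'\|\le Ce_L,\qquad\|\mu_j'-\mu_j\|\to0\quad(A\to\infty).
\end{align}
This proves the lemma. Indeed, \eqref{tail} and \eqref{claim} give $|F_1F_2-F|\le Ce^{2RL}e_L$ on $D_R$, hence $|F_1F_2/F-1|\le Ce^{-6RL}\to0$.

Fix $d$ with $\mu_j([-d,d])\ge1/2$ for $j=1,2$. Suppose first that (G) holds and that (T) holds on $(1,\infty)$. Then $\|\mu-\mu'\|\le2\nu([A,\infty))\le Ce^{-L^2}\le Ce_L$. So $\mu_j((L,\infty))\le2\mu((L/2,\infty))\le Ce_L$ for $L\ge2d$, and $\mu_j'=\mu_j|_{(-\infty,L]}$ satisfies \eqref{claim}.

In the remaining cases $\mu'((-\infty,-A/8])\le Ce_L$. Under (P) this is Markov's inequality again. If (T) holds on $(-\infty,-1)$, then $\mu'\le2\mu$ for large $A$, and $\mu((-\infty,-A/8])\le C\exp(-8^{-\beta}L^2)$. Hence the complement of $V=(-A/8,L/2]$ has $\mu'$-measure at most $Ce_L$.

Let $\pi:\bR\to[-A/2,A/2)$ be reduction modulo $A$, and let $W=(-A/4,L]$. We have $\pi(\mu)=\pi(\mu')$ for the image measures. For large $A$, the conditions $\pi(x+y)\in V$ and $|y|\le d$ imply $\pi(x)\in W$. Therefore
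\begin{align*}
\pi(\mu_j)(\bR\setminus W)\le2\pi(\mu)(\bR\setminus V)\le Ce_L.
\end{align*}
Put $\mu_j'=\pi(\mu_j)|_W$. As $W+W\subset[-A/2,A/2)$, we have $\mu_1'\ast\mu_2'\le\pi(\mu)=\pi(\mu')$, and the total masses differ by at most $Ce_L$. Moreover $\|\pi(\mu')-\mu'\|\le Ce_L$ and $\mu_j'\ge\mu_j|_W$. This gives \eqref{claim}.
\end{proof}

The next lemma turns bounds for the real part on horizontal lines into a bound for the function. It is essential that no a priori bound enters.

\begin{lemma}\label{growth}
Let $x_0\in\bR$, $H,B\ge1$, $K\ge0$ and $0<w_0\le1/16$. Let $h$ be holomorphic near $Q=\{|\Real z-x_0|\le1,\ |\I z|\le H+1\}$ and real on $Q\cap\bR$. Suppose that for each $w\in(0,w_0]$ there is $w'\in[w/2,w]$ such that $|\Real h(z)|\le Be^{K/w}$ for all $z\in Q$ with $\I z\in w'\bZ$. Then
\begin{align*}
|h(x_0+it)|\le(9HB)^{4/3}e^{2(K+1)/w_0}\qquad(|t|\le H).
\end{align*}
\end{lemma}
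\begin{proof}
For $0\le s\le1$ let $M(s)$ be the maximum of $\max(1,|h|)$ on the set $\{|\Real z-x_0|\le s,\ |\I z|\le H+s\}$. Let $s<s+\delta\le1$, $w\le\min(w_0,\delta/8)$ and $|r-x_0|\le s$. For integers $j\ge0$ with $jw'\le H+s$ put
\begin{align*}
g_j(z)=\tfrac12\left(h(z+ijw')+h(z-ijw')\right).
\end{align*}
On the upper half-disc with centre $r$ and radius $\delta$ we have $|g_j|\le M(s+\delta)$. On its diameter $g_j(x)=\Real h(x+ijw')$, so $|g_j|\le Be^{K/w}$ there. The harmonic measure of the arc at $r+iy$ is $\frac4\pi\arctan(y/\delta)$, which is less than $1/4$ for $0\le y\le w'$. By the two-constants theorem,
\begin{align*}
|g_j(r+iy)|\le E:=Be^{K/w}M(s+\delta)^{1/4}\qquad(0\le y\le w').
\end{align*}
Since $h(\bar z)=\overline{h(z)}$, this gives $|h(r+i(jw'+y))|\le2E+|h(r+i(jw'-y))|$. As $g_0=h$, induction yields $|h(r+it)|\le(2j+1)E$ for $jw'\le t\le(j+1)w'$. Hence $M(s)\le9HE/w$.

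Now take $s_k=1-2^{-k}$, $\delta=2^{-k-1}$ and $w=w_02^{-k}$. Then
\begin{align*}
\log M(s_k)\le\log(9HB)+(K+1)2^k/w_0+\tfrac14\log M(s_{k+1}).
\end{align*}
Iterating this inequality and using $M(1)<\infty$ gives the assertion.
\end{proof}

\begin{theorem}\label{suff}
Let $\mu\in\fL$ satisfy {\rm(G)} and {\rm(T)}, or satisfy {\rm(P)}. Then $\mu\in I_0$.
\end{theorem}
\begin{proof}
Let $\mu=\mu_1\ast\mu_2$, and let $\psi$ be the distinguished logarithm of $\hat\mu_1$. Put $\omega_m=2\pi/c_m$ and
\begin{align*}
U(r,t)=\frac{at^2}2+\int e^{rx}(1-\cos tx)\,\nu(dx)\in[0,\infty]\qquad(r\ge0,\ t\in\bR).
\end{align*}
For $t\in\omega_l\bZ$ the jumps $x\ge c_l$ do not contribute. So, with $C$ independent of $l$,
\begin{align}\label{U}
U(r,t)\le C(1+t^2)e^{c_{l-1}r}\quad(t\in\omega_l\bZ),\qquad U(0,t)\le C(1+t^2)\quad(t\in\bR).
\end{align}

{\it a) Approximation.} Apply Lemma \ref{approx} with $R=n$. Then $F_1$ has no zeros in $D_n$. Let $\varphi_n$ be its continuous logarithm that is real on $[0,n]$. It is holomorphic in the interior of $D_n$, and $\varphi_n(it)\to\psi(t)$ locally uniformly. Since $|F_j(r+it)|\le F_j(r)$ for $j=1,2$ and $\nu'\le\nu$,
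\begin{align}\label{ridge}
0\le\varphi_n(r)-\Real\varphi_n(r+it)\le U(r,t)+\varepsilon_n\qquad(r+it\in D_n),
\end{align}
where $\varepsilon_n\to0$. Fix $m\in\bZ$, write $\omega=\omega_m$, and put
\begin{align*}
h_n(z)&=\varphi_n(z)-\tfrac12\left(\varphi_n(z+i\omega)+\varphi_n(z-i\omega)\right),\\
\Delta_m\psi(t)&=\psi(t)-\tfrac12\left(\psi(t+\omega)+\psi(t-\omega)\right).
\end{align*}
The following bounds hold on any bounded set for all large $n$, with constants that depend neither on the set nor on $n$. For $l\ge m$ we have $\omega\in\omega_l\bZ$. So \eqref{U} and \eqref{ridge} give
\begin{align}
|\Real h_n(r+it)|&\le C(1+t^2)e^{c_{l-1}r}\qquad(l\ge m,\ t\in\omega_l\bZ),\label{lines}\\
|\Real h_n(it)|&\le C(1+t^2)\qquad(t\in\bR).\label{axis}
\end{align}

Let $0<w\le w_0:=\min(\omega,1/16)$, and let $l$ be minimal with $\omega_l\le w$. Then $l\ge m$ and $c_{l-1}<2\pi/w$, and some multiple $w'$ of $\omega_l$ lies in $[w/2,w]$. By \eqref{lines}, Lemma \ref{growth} applies with $x_0\ge2$, $B=CH^2$ and $K=2\pi(x_0+1)$. It yields
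\begin{align}\label{far}
|h_n(z)|\le C(1+|z|)^4e^{C\,\Real z}\qquad(\Real z\ge2).
\end{align}
Next apply the maximum principle to $\Real h_n$ on the rectangles $[0,3]\times[j\omega,(j+1)\omega]$, using \eqref{lines}, \eqref{axis} and \eqref{far} on the sides. We get $|\Real h_n(z)|\le C(1+|z|)^4$ for $0\le\Real z\le3$. The gradient estimate for harmonic functions then gives $|h_n'(z)|\le C(1+|z|)^4/\Real z$ for $0<\Real z\le2$. Integrating from the line $\Real z=2$,
\begin{align}\label{near}
|h_n(z)|\le C(1+|z|)^4\log(4/\Real z)\qquad(0<\Real z\le2).
\end{align}

{\it b) Passage to the limit.} By Montel's theorem a subsequence of $(h_n)$ converges in $\{\Real z>0\}$ to a holomorphic function $h=h^{(m)}$. It satisfies \eqref{far} and \eqref{near}, and by \eqref{ridge},
\begin{align}\label{real}
0\le h^{(m)}(r)\le U(r,\omega_m)\le Ce^{c_{m-1}r}\qquad(r>0).
\end{align}
For $\chi\in C_c^\infty(\bR)$ we have $\frac{d}{dr}\int h_n(r+it)\chi(t)\,dt=i\int h_n(r+it)\chi'(t)\,dt$. By \eqref{near}, for $0<r\le2$,
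\begin{align*}
\left|\int(h_n(r+it)-h_n(it))\chi(t)\,dt\right|\le C_\chi\int_0^r\log(4/s)\,ds.
\end{align*}
Letting $n\to\infty$ shows that $h(r+i\,\cdot)\to\Delta_m\psi$ in $\mathcal D'(\bR)$ as $r\downarrow0$.

The function $z^{-4}e^{-c_{m-1}z}h(z)$ has exponential type in $\{\Real z\ge2\}$. It is bounded on the line $\Real z=2$ and, by \eqref{real}, on $[2,\infty)$. By the Phragm\'en--Lindel\"of theorem for the two quadrants it is bounded in $\{\Real z\ge2\}$. Now Theorem \ref{pw} provides a tempered distribution $\tau_m$ with
\begin{align*}
\supp\tau_m\subset(-\infty,c_{m-1}],\qquad h^{(m)}(z)=\langle\tau_m,e^{zx}\rangle,\qquad\hat\tau_m=\Delta_m\psi.
\end{align*}

It follows that $\psi$ itself is tempered. Indeed, let $\chi$ be smooth and supported in $[-1,1]$, and let $G(s)=\int\psi(t)\chi(t-s)\,dt$. Then $|\Delta_mG(s)|\le C(1+|s|)^N\|\chi\|_{C^N}$ for some $N$, and $|G|\le C\|\chi\|_\infty$ on $[-\omega,\omega]$. Summing twice gives $|G(s)|\le C(1+|s|)^{N+2}\|\chi\|_{C^N}$, and a partition of unity completes the argument. So $\psi=\hat\tau$ for a tempered distribution $\tau$, and
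\begin{align*}
\tau_m=(1-\cos\omega_mx)\,\tau\qquad(m\in\bZ).
\end{align*}

{\it c) The jumps.} We conclude that $\supp\tau\cap(c_{m-1},\infty)\subset c_m\bZ$ for all $m$. Hence $\supp\tau\cap(0,\infty)\subset\{c_m:m\in\bZ\}$. In particular $\tau_{m+1}$ is the sum of a distribution supported at $c_m$ and one supported in $(-\infty,c_{m-1}]$. So for some polynomial $P$, as $r\to\infty$,
\begin{align*}
h^{(m+1)}(r)=(P(r)+o(1))e^{c_mr}.
\end{align*}
On the other hand, with $\alpha=1-\cos\omega_{m+1}c_m>0$,
\begin{align*}
U(r,\omega_{m+1})=(\alpha\nu(\{c_m\})+o(1))e^{c_mr}.
\end{align*}
By \eqref{real}, $P$ is a constant in $[0,\alpha\nu(\{c_m\})]$. Thus $\tau=(P/\alpha)\delta_{c_m}$ near $c_m$.

The assumptions are invariant under reflection, so the same argument applies on $(-\infty,0)$. Hence $\tau$ coincides on $\bR\setminus\{0\}$ with a measure $\nu_1$ such that $0\le\nu_1\le\nu$. For some polynomial $Q$ we obtain
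\begin{align*}
\psi(t)=Q(it)+\int\left(e^{itx}-1-itx\one_{[-1,1]}(x)\right)\nu_1(dx).
\end{align*}

{\it d) The Gaussian part.} For $r>0$ we now have
\begin{align*}
h^{(m)}(r)=\int e^{rx}(1-\cos\omega_mx)\,\nu_1(dx)+\frac{Q''(r)}{2}\omega_m^2-\frac{Q^{(4)}(r)}{4!}\omega_m^4+\dotsb.
\end{align*}
Let $m\to-\infty$, so that $\omega_m\to\infty$. By dominated convergence the integral is $o(\omega_m^2)$, and $U(r,\omega_m)=(a/2+o(1))\omega_m^2$. So \eqref{real} forces the higher terms to vanish and $0\le Q''(r)\le a$ for all $r>0$. Hence $Q''$ is a constant $a_1\in[0,a]$. As $\psi(0)=0$ and $\psi(-t)=\overline{\psi(t)}$, we get $Q(z)=\gamma_1z+a_1z^2/2$ with real $\gamma_1$. Thus $\mu_1$ is infinitely divisible.
\end{proof}

\begin{remark}
If $\nu$ has all exponential moments, then (G) and (T) hold. So Theorem \ref{suff} contains the sufficient conditions of Cram\'er, Raikov, Linnik and Ostrovskii, and Chistyakov's theorem on entire characteristic functions. None of these was used in the proof.
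\end{remark}

\subsection{The characterisation}
We can now combine the three preceding theorems.

\begin{theorem}\label{main}
Let $\mu$ be an infinitely divisible distribution of one of the following types:
\begin{itemize}
\item[(A)] $\mu$ satisfies {\rm(S)}, for instance $a>0$, and $\mu$ satisfies {\rm(T)};
\item[(B)] $\mu$ is concentrated on a half-line and $\hat\mu$ is integrable;
\item[(C)] $\mu$ is symmetric and has a bounded density.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[(i)] $\mu\in I_0$;
\item[(ii)] every quasi-infinitely divisible factor of $\mu$ is infinitely divisible;
\item[(iii)] $\mu\in\fL$, and $\mu$ has no geometric factor;
\item[(iv)] $\mu\in\fL$, and $\mu$ satisfies {\rm(G)}.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). By Theorem \ref{nec} and the beginning of Section 3.2, (ii) implies (iii). By Theorem \ref{geo}, (iii) implies (iv). Finally, (T) holds for types (A) and (B), and (iv) implies (P) for type (C). So (iv) implies (i) by Theorem \ref{suff}.
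\end{proof}

With Lemma \ref{cost} {\it b)}, condition (iii) can be read off from the density.

\begin{corollary}
Let $\mu$ be infinitely divisible with $a>0$ and density $p$, and assume {\rm(T)}. Then $\mu\in I_0$ if and only if $\mu\in\fL$ and $p'/p$ is unbounded both from above and from below.
\end{corollary}

\begin{example}
{\it a)} Let $(c_k)$ be a chain, $a=1$ and $\nu=\sum_{k\ge1}k^{-2}\delta_{c_k}$. This distribution has no moment of positive order. It belongs to $I_0$ if and only if $\limsup_{k\to\infty}c_k^{-1}\log c_{k+1}=\infty$.\\
{\it b)} Let $a=0$ and $\nu=\sum_{k\ge1}k\,\delta_{2^{-k}}$. Then $|\hat\mu(t)|\le e^{-k}$ for $2^{k-1}\pi\le|t|\le2^k\pi$, so $\mu$ is of type (B). For $b>0$ and $\lambda>0$, the distribution $\mu\ast\Pi(\lambda,b)$ belongs to $I_0$ if and only if $2b\in\bN$ or $b=2^{-k}$ for some $k\in\bN$.
\end{example}

\section{Arithmetic and topological properties of $I_0$}
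We first show that (T) cannot be weakened in Theorem \ref{main}, even when $a>0$. Call $\theta>0$ \emph{Diophantine} if there is $c>0$ with $|p-\theta q|\ge cq^{-2}$ for all $p\in\bZ$ and $q\in\bN$. Quadratic irrationals and Lebesgue almost all $\theta$ have this property.

\begin{theorem}\label{arith}
Let $H:(0,\infty)\to[1,\infty)$ be non-decreasing with $\log H(x)=o(\log x)$ as $x\to\infty$. Then there is a finite measure $\varrho$ on $\{2^k:k\in\bN\}$ with the following properties. For $\theta>0$ let $\mu_\theta$ have the triplet $(1,0,\nu_\theta)$, where $\nu_\theta$ is the sum of $\varrho$ and its image under $x\mapsto-\theta x$.\\
{\it a)} Every $\mu_\theta$ lies in $\fL$, satisfies {\rm(G)}, and has $\int e^{H(|x|)}\nu_\theta(dx)<\infty$.\\
{\it b)} The set $\{\theta:\mu_\theta\in I_0\}$ is a $G_\delta$-set containing all positive rationals.\\
{\it c)} If $\theta$ is Diophantine, then $\mu_\theta$ has a geometric factor. In particular $\mu_\theta\notin I_0$.
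\end{theorem}
\begin{proof}
Put $s_k=\sup_{l\ge k}2^{k-l}(l+H(4^l))$. Then $k+H(4^k)\le s_k\le s_{k+1}\le2s_k$ and $\log s_k=o(k)$. Let $N(n)=\lceil168\,n\,s_{5n}\rceil$, so that $\log N(n)=o(n)$. Put $n_1=1$. Given $n_j$, we can choose $m_j\ge5n_j$ so large that
\begin{align}\label{choice}
\log N(n_{j+1})\le2^{m_j-5n_j},\qquad\text{where }n_{j+1}:=j\,2^{m_j}.
\end{align}
Define
\begin{align*}
\varrho=\sum_{j\ge1}\ \sum_{k=n_j}^{m_j}e^{-s_k}\delta_{2^k}.
\end{align*}
The jumps of $\mu_\theta$ with $n_j\le k\le m_j$ will be called the $j$-th block.

{\it a)} The integral is finite because $s_k\ge k+H(4^k)$. The first $j$ blocks contribute at most $C\exp(r\max(1,\theta)2^{m_j})$ to $\int e^{r|y|}\nu_\theta(dy)$. This is $o(2^{n_{j+1}})$ for each fixed $r$, which gives (G).

{\it b)} If $\theta=p/q$, then all jumps beyond the $j$-th block lie in $A\bZ$ with $A=2^{n_{j+1}}/q$. By the estimate in {\it a)}, condition (P) holds. So $\mu_\theta\in I_0$ by Theorem \ref{suff}.

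The infinitely divisible distributions form a closed set in the Prokhorov metric. Let $E_n$ consist of those $\theta\in[1/n,n]$ for which $\mu_\theta$ has a factor with median $0$ at distance at least $1/n$ from this set. The map $\theta\mapsto\mu_\theta$ is continuous. The factors with median $0$ of a tight family are tight, and so are the complementary factors. Hence $E_n$ is closed, and $\bigcup_nE_n=\{\theta:\mu_\theta\notin I_0\}$.

{\it c)} Call a distribution $\xi$ \emph{$n$-good} if it has the factor $N(0,1)$ and
\begin{align*}
\kappa_\xi(2^k)\le7s_k,\qquad\kappa_\xi(-\theta2^k)\le7s_k\qquad(n\le k\le5n).
\end{align*}
We first show that for large $n$ every $n$-good $\xi$ satisfies
\begin{align}\label{all}
\kappa_\xi(y)\le N(n)\qquad(|y|\le2^n).
\end{align}
By Dirichlet's theorem there are integers $p_0\ge0$ and $1\le q_0\le2^n$ such that $d=p_0-\theta q_0$ satisfies $c\,2^{-2n}\le|d|<2^{-n}$. Start at $1$ if $d<0$, or at $-\theta\lceil1/\theta\rceil$ if $d>0$, and add multiples of $d$. We cross $[-1,1]$ in at most $C2^{2n}$ steps. So for large $n$, every closed interval of length $1$ in $[-2^n,2^n]$ contains a point
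\begin{align*}
u=2^n(p-\theta q),\qquad p,q\in\{0,1,\dotsc,2^{4n}-1\}.
\end{align*}
The binary expansions of $p$ and $q$ and subadditivity give $\kappa_\xi(u)\le S:=56\,n\,s_{5n}$. Applying Lemma \ref{cost} {\it b)} to such points in $[1,2]$ and in $[-2,-1]$, we get $\kappa_\xi(v)\le(S+1)|v|$ for all $v$. Every $y$ in \eqref{all} is within distance $1$ of some $u$, so $\kappa_\xi(y)\le2S+1\le N(n)$.

Now let $j$ be large, let $\xi$ be $n_{j+1}$-good, and put $N=N(n_{j+1})$. Let $b\in\{1,-\theta\}$. We convolve $\xi$ successively with $\Pi(e^{-s_k},2^kb)$ for $k=m_j,m_j-1,\dotsc,n_j$. We claim that after the step with index $k$,
\begin{align}\label{ind}
\kappa(2^kb)\le2^{k-5n_j}+s_k+5.
\end{align}
By \eqref{choice} we have $N2^{m_j}|b|\le2^{n_{j+1}}$ for large $j$. So \eqref{all} and Lemma \ref{cost} {\it a)} with $n=N$ give $\kappa(2^{m_j}b)\le\log N+s_{m_j}+\log8$. By \eqref{choice} this implies \eqref{ind} for $k=m_j$. The step from $k+1$ to $k$ follows from Lemma \ref{cost} {\it a)} with $n=2$, since $s_{k+1}\le2s_k$.

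For $k\le5n_j$ the right-hand side of \eqref{ind} is at most $7s_k$. Hence there is $j_0$ such that for $j\ge j_0$, adding the $j$-th block to an $n_{j+1}$-good distribution produces an $n_j$-good one.

For $J>j_0$ let $\zeta_J$ be the convolution of all $\Gamma(e^{-s_k},2^kb)$ with $n_J\le k\le5n_J$ and $b\in\{1,-\theta\}$. Then $N(0,1)\ast\zeta_J$ is $n_J$-good. By downward induction, $\mu_\theta\ast\zeta_J$ is $n_{j_0}$-good. As $J\to\infty$ we have $\zeta_J\to\delta_0$ weakly, so $\kappa_{\mu_\theta}(2^{n_{j_0}})<\infty$.
\end{proof}

\begin{remark}
With $H(x)=1+\log^2(1+x)$, all moments of $\mu_\theta$ are finite. By Theorem \ref{main}, the Gaussian part together with only the positive jumps, or only the negative jumps, gives a distribution in $I_0$. So no criterion that examines the two half-lines separately can describe $I_0$ for all distributions with a Gaussian component.
\end{remark}

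Condition (iv) of Theorem \ref{main} is the same for all convolution powers of $\mu$. Without smoothness, however, membership in $I_0$ can change in time. The proof lifts a factorisation to the group generated by the jumps, as is done for independent spectra in \cite{Cuppens,Os70}.

\begin{theorem}\label{time}
There is a symmetric L\'evy process with bounded jumps whose distribution $\mu_t$ at time $t$ belongs to $I_0$ for all small $t$ and for no large $t$. In particular, there is $\mu\in I_0$ with $\mu\ast\mu\notin I_0$.
\end{theorem}
\begin{proof}
Let $x_k$, $k\in\bN$, be independent and uniformly distributed on $[2^{-k},2^{1-k}]$. Define $\hat\mu_t(u)=\exp(-2t\sum_k(1-\cos ux_k))$. We show that almost every choice of $(x_k)$ works.

{\it a) Large $t$.} If $|u|2^{-k}\ge2\pi$, then
\begin{align*}
\bE\,e^{-2t(1-\cos ux_k)}\le\frac1\pi\int_0^{2\pi}e^{-2t(1-\cos y)}\,dy.
\end{align*}
This is at most $1/4$ for some $t=t_1$, so that $\bE\hat\mu_{t_1}(u)\le Cu^{-2}$. Hence, almost surely, $\mu_t$ has a bounded density for all $t\ge t_1$. Almost surely $x_1/x_2$ is irrational. So $\mu_t\notin I_0$ for $t\ge t_1$ by Theorem \ref{nec}.

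{\it b) Sparse relations.} Let $S_\alpha$ be the set of $n\in\bZ^\bN$ with $\sum_{k\le K}|n_k|\le\alpha K$ for all large $K$. For every $s>0$, the number of $n\in\bZ^K$ with $\sum|n_k|\le4\alpha K$ is at most $e^{4\alpha sK}\coth(s/2)^K$. Fix $s$ large and then $\alpha\in(0,1/4)$ small, so that this is at most $2^{K/2}$.

If $n\in S_{4\alpha}$ and $\sum_kn_kx_k=0$, then $|\sum_{k\le K}n_kx_k|\le6K2^{-K}$ for all large $K$. For a fixed vector with $n_l\ne0$, $l\le K$, this inequality has probability at most $12K2^{l-K}$. By the Borel--Cantelli lemma for each $l$, almost surely
\begin{align}\label{free}
n\in S_{4\alpha},\quad\sum_kn_kx_k=0\qquad\Longrightarrow\qquad n=0.
\end{align}

{\it c) Small $t$.} Fix $(x_k)$ with \eqref{free}, and let $2t<\alpha$. Then $\mu_t$ is the law of $\sum x_kN_k$, where the $N_k$ are independent differences of two independent Poisson variables with mean $t$. By the law of large numbers, $N=(N_k)\in S_\alpha$ almost surely. The map $n\mapsto\sum n_kx_k$ is Borel and injective on $S_\alpha$. So its image $E$ is a Borel set, and its inverse $\iota$ is a Borel map.

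Let $X$ and $Y$ be independent with $X+Y\sim\mu_t$. By Fubini's theorem there are $u,v\in\bR$ such that $u+v$, $X+v$ and $u+Y$ lie in $E$ almost surely. By \eqref{free},
\begin{align*}
\iota(X+Y)=\iota(X+v)+\iota(u+Y)-\iota(u+v)\quad\text{almost surely}.
\end{align*}
So the law of $N'=\iota(X+v)$ is a factor of the law of $N$.

Fix $K$. The function $\bE\prod_{k\le K}w_k^{N'_k}$ is then holomorphic and zero-free on $(\bC\setminus\{0\})^K$. It equals $w^de^{g(w)}$ with $d\in\bZ^K$ and a Laurent series $g(w)=\sum_jg_jw^j$ with real coefficients. As in \eqref{ridge}, for $w_k=r_ke^{i\phi_k}$,
\begin{align*}
0\le g(r)-\Real g(w)\le t\sum_{k\le K}(r_k+r_k^{-1})(1-\cos\phi_k).
\end{align*}
Taking Fourier coefficients in $\phi$ gives $|g_jr^j+g_{-j}r^{-j}|\le4t\sum_k(r_k+r_k^{-1})$ for $j\neq0$. With $r_k=R^{\sgn(j_k)}$ and $R\to\infty$ we find $g_j=0$ whenever $\sum|j_k|\ge2$. The left inequality then shows that the coefficients of $w_k$ and $w_k^{-1}$ are non-negative. So $(N_1',\dotsc,N_K')$ is infinitely divisible. Therefore $X+v=\lim_K\sum_{k\le K}x_kN_k'$ is infinitely divisible, and $\mu_t\in I_0$.

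The last assertion follows by doubling $t$ repeatedly.
\end{proof}

\end{document}
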